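\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Def}{Definition}
\newtheorem{Lma}{Lemma}
\newtheorem*{LmaA}{Lemma A}
\newtheorem*{LmaB}{Lemma B}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem*{Rmk}{Remark}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[Shi-type estimates based on half of the curvature]
{Shi-type estimates of the four-dimensional Ricci flow based on Ricci and self-dual Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the existence time of the Ricci flow on a closed non-collapsed four-manifold is bounded below in terms of the initial Ricci curvature and the self-dual half $W^+$ of the initial Weyl curvature. Neither $W^-$ nor the injectivity radius enters. During this time the scalar curvature and $W^+$ stay bounded and satisfy Shi's first derivative estimate, and $|Ric|\leq Ct^{-1/2}$.

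We also prove a version with no hypothesis on curvature or volume. If all loops of length at most $r$ have small holonomy on $\Lambda^+$, then the flow exists for time $cr^2$, where $c$ is an absolute constant. With the tangent bundle in place of $\Lambda^+$, this holds in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g_0)$ be a closed Riemannian manifold. Its Ricci flow is the solution of
$$\frac{\partial}{\partial t}g=-2Ric,\qquad g(0)=g_0,$$
on a maximal interval $[0,T)$. Two estimates underlie most uses of this equation. By the work of R. Hamilton \cite{Ham82,Ham95}, if $|Rm|\leq K$ at time zero, then $T>c/K$ and $|Rm|\leq 2K$ on $[0,c/K]$. By the work of W.-X. Shi \cite{Shi89}, $|\nabla Rm|\leq CKt^{-1/2}$ on the same interval. The constants depend only on $n$.

Much effort has gone into replacing $Rm$ by a smaller part of the curvature. N. \v{S}e\v{s}um \cite{Ses05} proved that a closed flow continues as long as its Ricci curvature is bounded, and B. Kotschwar, O. Munteanu and J. Wang \cite{KMW16} made this quantitative. A recent preprint \cite{OAI26} shows that in dimension four a bound on the scalar curvature $R$ suffices. These theorems assume a bound along the flow, so they do not estimate $T$ from the initial metric.

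Such an estimate was obtained by X. Dai, G. Wei and R. Ye \cite{DWY96} from the Ricci curvature and the conjugate radius, and by G. Perelman \cite{Per02} from an almost Euclidean isoperimetric inequality. C.-W. Chen \cite{Che16} proved Shi-type estimates from the Ricci curvature and the injectivity radius, and asked what can be said when the injectivity radius is unknown. In all three works the metric, or a local cover, is almost Euclidean on a definite scale, and the whole curvature tensor becomes bounded at positive times.

That cannot happen under bounds on the Ricci curvature and volume alone. A four-manifold may then contain arbitrarily small Ricci-flat bubbles, which the flow need not smooth. The question is whether it still exists for a definite time. Our main theorem says that it does if one half of the Weyl tensor is bounded.

\begin{Thm}[Curvature version]\label{main}
For every $v>0$ there are $c,C>0$ with the following property. Let $(M^4,g_0)$ be closed and oriented, and suppose that for some $K>0$
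$$|Ric|\leq K,\qquad |W^+|\leq K,\qquad \Vol B(x,K^{-1/2})\geq vK^{-2}\ \mbox{ for all }x.$$
Then $T>c/K$, and for $0<t\leq c/K$,
$$|R|+|W^+|\leq CK,\qquad |Ric|\leq C\sqrt{K/t},\qquad |\nabla R|+|\nabla W^+|\leq CKt^{-1/2}.$$
\end{Thm}

In particular $e^{-C\sqrt{Kt}}g_0\leq g(t)\leq e^{C\sqrt{Kt}}g_0$. Reversing the orientation gives the same theorem for $W^-$.

\begin{Rmk}
Take any closed oriented Riemannian orbifold whose singular points are modelled on $\mathbb{R}^4/\{\pm1\}$. Glue in anti-self-dual Eguchi--Hanson metrics of size $\epsilon$, interpolating at distance $\epsilon^{2/3}$. The resulting metrics satisfy the hypotheses with $K$ and $v$ independent of $\epsilon$, although $\max|Rm|\sim\epsilon^{-2}$. Hamilton's estimate gives an existence time of order $\epsilon^2$, and Theorem \ref{main} gives one of order $1$. For particular gluings, the work of Biquard \cite{Biq13}, Brendle--Kapouleas \cite{BK17} and Deruelle--Ozuch \cite{DO24} shows that such a bubble is governed by the self-dual curvature around it. Theorem \ref{main} is a general a priori estimate of this kind. It allows arbitrary trees of bubbles and needs no model for them.
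\end{Rmk}

The tensors $Ric$ and $W^+$ together form the curvature of the bundle $\Lambda^+$ of self-dual two-forms. If we look at the holonomy of this bundle instead of its curvature, the volume hypothesis disappears.

\begin{Def}
Let $E\to M$ be a Euclidean vector bundle with a metric connection. Its holonomy radius $\hol(E)$ is the supremum of all $r$ such that the parallel transport $P_\gamma$ around every null-homotopic loop $\gamma$ of length at most $r$ satisfies $\|P_\gamma-I\|\leq 1$ in operator norm.
\end{Def}

\begin{Thm}[Holonomy version]\label{hol4}
There are absolute constants $c,C>0$ such that if $(M^4,g_0)$ is closed and oriented and $\hol(\Lambda^+)>r$, then $T>cr^2$ and
$$|R|+|W^+|\leq \frac{C}{r\sqrt t}\qquad\mbox{for }0<t\leq cr^2.$$
\end{Thm}

This theorem applies to collapsed metrics with arbitrarily large Ricci curvature. It has a counterpart in every dimension, where the holonomy radius of the tangent bundle replaces both the Ricci bound and the injectivity radius.

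\begin{Thm}\label{holn}
There are $c,C>0$, depending only on $n$, such that if $(M^n,g_0)$ is closed and $\hol(TM)>r$, then $T>cr^2$ and $|Rm|\leq C/(r\sqrt t)$ for $0<t\leq cr^2$.
\end{Thm}

The proofs let sections of $\Lambda^+$, or of an associated bundle, evolve by the heat equation. Along the Ricci flow their Bochner formula contains only the curvature $F$ of $\Lambda^+$. For a sufficiently non-degenerate section, the good Hessian term of that formula dominates $|F|^2$, which is exactly the source term in the equations for $R$ and $W^+$. This is a non-abelian analogue of Perelman's use of the Ricci potential in the K\"ahler--Ricci flow \cite{ST08}. We carry it out in Section 2 and construct the initial sections in Section 3. Section 4 turns the resulting integral estimate into a pointwise bound for $Ric$. Section 5 contains applications to finite-time singularities, to hyperk\"ahler metrics and to almost flat manifolds.

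Section 6 treats derivatives. There we also obtain the following estimate, which needs no non-collapsing. Its first assertion should be compared with \cite[Theorem 6]{Che16}, where $\nabla R$ is estimated under an additional inequality between $\nabla Ric$ and $\nabla R$.

\begin{Thm}\label{grad}
If a Ricci flow on a closed $n$-manifold has $|Ric|\leq K$ on $[0,1/K]$, then $|\nabla R|\leq C(n)Kt^{-1/2}$ there. If $n=4$ and also $|W^+|\leq K$, then $|\nabla W^+|\leq CKt^{-1/2}$.
\end{Thm}

The last section discusses the hypotheses and what remains open.

\section{Global estimate of $F$}

We lift the flow to the universal cover $\hat M$. Its geometry is bounded on compact subintervals of $[0,T)$. Hence the maximum principle applies, and solutions of linear heat equations with smooth compactly supported initial data have bounded derivatives of all orders on such intervals.

Let $E$ be either $T\hat M$ or, if $n=4$, the bundle $\Lambda^+$. Denote its rank by $m$ and its curvature by $F$. Put $\Rr=Rm$ in the first case and $\Rr=W^++\frac{R}{12}I$ in the second. We use Uhlenbeck's metric connection in the time direction, $\nabla_tX=\partial_tX-Ric(X)$, and write $\Box=\nabla_t-\Delta$. Hamilton's equations \cite{Ham86} for the curvature operator, and for its blocks when $n=4$, give
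\begin{equation}\label{ham}
C^{-1}|F|\leq |Ric|+|\Rr|\leq C|F|,\qquad \Box\Rr=F*F,\qquad \Box F=Rm*F.
\end{equation}

The following commutation formula is standard. We include it because the absence of any other curvature term is essential.

\begin{Lma}\label{comm}
Let $s$ be a section of a bundle associated to the oriented orthonormal frame bundle, with curvature $\Omega$. Then
$$\Box\nabla_is=\nabla_i\Box s+2\,\Omega_{ij}\nabla_js.$$
\end{Lma}

\begin{proof}
On tangent vectors, the variation formula for the Christoffel symbols shows that the mixed curvature satisfies
$\langle\Omega_{ti}e_a,e_b\rangle=\nabla_bR_{ia}-\nabla_aR_{ib}$.
By the second Bianchi identity, $\Omega_{ti}=\nabla_j\Omega_{ji}$. This identity passes to every associated bundle. Now subtract
\begin{align}
\nabla_t\nabla_is&=\nabla_i\nabla_ts+R_{ij}\nabla_js+\Omega_{ti}s,\nonumber\\
\Delta\nabla_is&=\nabla_i\Delta s+R_{ij}\nabla_js+2\Omega_{ji}\nabla_js+(\nabla_j\Omega_{ji})s.\label{static}
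\end{align}
\end{proof}

Let $\nu_{x,t;t'}$ be the probability measure at time $t'<t$ given by the heat kernel based at $(x,t)$, and put
$$\G f(x,t)=\int_0^t\!\!\int f(\cdot,t')\,d\nu_{x,t;t'}\,dt'.$$
Then $\G1=t$, $\G|fh|\leq(\G f^2)^{1/2}(\G h^2)^{1/2}$, and
\begin{equation}\label{duh}
f(x,t)=\int f(\cdot,0)\,d\nu_{x,t;0}+\G(\Box f)(x,t).
\end{equation}
We also apply \eqref{duh} with the inequality $\Box|s|\leq|\Box s|$. This is justified by replacing $|s|$ with $(|s|^2+\epsilon)^{1/2}$.

Let $V$ be a finite-dimensional orthogonal representation of $SO(m)$. We use the same letter for the bundle associated to $E$ by $V$. For $\sigma\in V$, let $D(\sigma)$ be the determinant of the quadratic form $X\mapsto|X\sigma|^2$ on $\mathfrak{so}(m)$. This is an invariant polynomial, so it defines a function on the bundle. It is positive exactly when $\sigma$ has finite stabilizer. If $|\sigma|\leq1$, then $D(\sigma)|X|^2\leq C|X\sigma|^2$. Since $F_{ij}s=\nabla_i\nabla_js-\nabla_j\nabla_is$, every section with $|s|\leq1$ satisfies
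\begin{equation}\label{key}
D(s)\,|F|^2\leq C|\nabla^2s|^2.
\end{equation}

\begin{Def}
The metric $g_0$ is $(V,\kappa,r)$-framed if for every $y\in\hat M$ there is a smooth compactly supported section $s^y$ of $V$ with
$$|s^y|\leq1,\qquad |\nabla s^y|\leq r^{-1},\qquad D(s^y)(y)\geq\kappa.$$
\end{Def}

\begin{Prop}\label{P1}
Let $g_0$ be $(V,\kappa,r)$-framed, and let each $s^y$ evolve by $\Box s^y=0$. There are $c\in(0,1)$ and $C$, depending only on $n,V,\kappa$, such that for $0<t\leq cr^2$ and $t<T$,
$$\G|F|^2\leq Cr^{-2},\qquad |\nabla s^y|\leq 2r^{-1},\qquad D(s^y)(y,t)\geq\kappa/2,$$
and
\begin{equation}\label{Rbound}
|\Rr|\leq \min\Big\{\frac{C}{r\sqrt t},\ \max|\Rr(\cdot,0)|+\frac{C}{r^2}\Big\}.
\end{equation}
\end{Prop}

\begin{proof}
Rescale so that $r=1$. Put $e=\G|F|^2$, which is the lift of a smooth function on $M\times[0,T)$, and let $L(\tau)=1+\max_{t\leq\tau}e$. Suppose that $\tau L(\tau)\leq\theta$, where $\theta\leq1$ will be chosen small. We work on $[0,\tau]$ and write $L=L(\tau)$, $s=s^y$ and $D=D(s)$. The constants $C$ do not depend on $\theta$. By the maximum principle, $|s|\leq1$.

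\emph{Step 1: the gradient of $s$.} Lemma \ref{comm} gives
\begin{equation}\label{boch}
\Box|\nabla s|^2\leq-2|\nabla^2s|^2+C|F||\nabla s|^2.
\end{equation}
Since $\G|F|\leq(\tau L)^{1/2}\leq\sqrt\theta$, formula \eqref{duh} yields
$$|\nabla s|^2+2\G|\nabla^2s|^2\leq1+C\sqrt\theta\,\sup|\nabla s|^2.$$
For small $\theta$ we obtain $|\nabla s|^2\leq2$ and $\G|\nabla^2s|^2\leq1$. The chain rule gives $\Box D=-D''(s)(\nabla_is,\nabla_is)$. Together with \eqref{key}, this shows
\begin{equation}\label{step1}
|\nabla D|+|\Box D|\leq C,\qquad \G(D|F|^2)\leq C.
\end{equation}

\emph{Step 2: $s$ stays non-degenerate at $y$.} Let $\eta$ solve $\Box\eta=0$ with $\eta(\cdot,0)=D(\cdot,0)$. We estimate $\Delta\eta$ in the manner of \cite{BZ17}. From $\Box|\nabla\eta|^2=-2|\nabla^2\eta|^2$ we get $\G|\nabla^2\eta|^2\leq C$. Moreover,
$$\Box(t\Delta\eta)=\Delta\eta+2t\langle Ric,\nabla^2\eta\rangle.$$
By \eqref{ham} and the Cauchy--Schwarz inequality,
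$t|\Delta\eta|\leq C\sqrt t+Ct\sqrt L\leq C\sqrt t$.
Since $\partial_t\eta=\Delta\eta$, it follows that $|\eta(y,t)-\eta(y,0)|\leq C\sqrt t$. Also $|D-\eta|\leq Ct$ by \eqref{step1}. As $t\leq\theta$, for small $\theta$ we have
$$D(y,t)\geq\kappa-C\sqrt t\geq\kappa/2.$$

\emph{Step 3: removing the weight.} The identity $\Box e^2=2e|F|^2-2|\nabla e|^2$ gives $\G|\nabla e|^2\leq\G(e|F|^2)\leq L^2$. Next,
$$\Box(De)=D|F|^2+e\,\Box D-2\langle\nabla D,\nabla e\rangle.$$
By \eqref{step1}, $De\leq C+CLt+CL\sqrt t$. Evaluate this at $y$ and use Step 2. Since $y$ is arbitrary, we get $L\leq C+CL\sqrt\theta$. We now fix $\theta$ so small that this implies $L\leq C_1:=2C$.

Thus $\tau L(\tau)\leq\theta$ implies $L(\tau)\leq C_1$. The function $\tau L(\tau)$ is continuous and vanishes at zero, so it stays below $\theta$ for $\tau\leq c:=\theta/(2C_1)$. This proves the first three estimates.

Finally, $\Box|\Rr|\leq C|F|^2$ gives $|\Rr|\leq\max|\Rr(\cdot,0)|+Ce$. Likewise $\Box(t|\Rr|)\leq C|F|+Ct|F|^2$ gives $t|\Rr|\leq C\sqrt{te}+Cte$. This proves \eqref{Rbound}.
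\end{proof}

\section{Construction of the initial sections}

In this section the metric is fixed. We first obtain sections from holonomy.

\begin{Lma}\label{Lhol}
If $\hol(E)>r$, then the metric is $(V,\kappa,cr)$-framed, where $V=(\mathbb{R}^m)^{\oplus m}$ and $\kappa,c>0$ depend only on $m$ and $n$.
\end{Lma}

\begin{proof}
Put $\ell=r/(4m)$. If a loop in $\hat M$ has length at most $2\ell$, then the first $2m$ powers of its holonomy have all rotation angles at most $\pi/3$. Hence its own rotation angles are at most $\pi/(6m)$, and $\|P_\gamma-I\|\leq1/m$.

Fix $y$ and an orthonormal basis $e_1,\dots,e_m$ of $E_y$. For a unit vector $u\in E_x$ define
$$f_a(u)=\sup_\gamma\Big(\langle u,P_\gamma e_a\rangle-\frac{\operatorname{length}(\gamma)}{\ell}\Big),\qquad s_a(x)=m\int f_a(u)\,u\,du.$$
Here $\gamma$ runs over the paths from $y$ to $x$, and $du$ is the invariant probability measure on the unit sphere of $E_x$. Since $|f_a(u)-f_a(-u)|\leq2$, we have $|s_a|\leq m$. Concatenation of paths shows that $f_a$ is $\ell^{-1}$-Lipschitz along parallel fields. Hence $s_a$ is Lipschitz and $|\nabla s_a|\leq C/\ell$.

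At $x=y$, a loop longer than $2\ell$ gives a smaller value than the constant loop. Therefore $0\leq f_a(u)-\langle u,e_a\rangle\leq1/m$. Using
$$m\int\langle u,e_a\rangle u\,du=e_a,\qquad \int u\,du=0,\qquad \int|\langle u,w\rangle|\,du\leq m^{-1/2}|w|,$$
we get $|s_a(y)-e_a|\leq1/(2\sqrt m)$. So the matrix with columns $s_a(y)$ has singular values at least $1/2$, and $\sum_a|Xs_a(y)|^2\geq\frac14|X|^2$ for $X\in\mathfrak{so}(m)$. It remains to cut off $(s_1,\dots,s_m)$ at distance $r$ from $y$, mollify it, and divide by a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holn}]
Apply Lemma \ref{Lhol} and Proposition \ref{P1} with $E=T\hat M$. Then \eqref{Rbound} is the required curvature bound, and $T>cr^2$ follows from Hamilton's extension criterion.
\end{proof}

To obtain sections from curvature, we use the following theorem of Cheeger and Naber \cite{CN15}, which builds on \cite{And90,BKN89}.

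\begin{itemize}
\item[(C1)] Consider complete four-manifolds with $|Ric|\leq1$ whose unit balls have volume at least $v$. Then $\int_{B(x,1)}|Rm|^2\leq C(v)$. Their pointed Gromov--Hausdorff limits are orbifolds with isolated singular points, and the convergence is $C^{1,\alpha}$ away from those points. Every metric cone arising as a limit of blow-ups is $\mathbb{R}^4/\Gamma$, where $\Gamma$ acts freely on $S^3$ and $|\Gamma|\leq N(v)$.
\end{itemize}

Arbitrarily short loops may now have large holonomy. This is why we allowed general representations $V$.

\begin{Lma}\label{Lcurv}
For every $v>0$ there are $V$, $\kappa$ and $r\in(0,1]$ such that every metric satisfying the hypotheses of Theorem \ref{main} with $K=1$ is $(V,\kappa,r)$-framed for $E=\Lambda^+$.
\end{Lma}

\begin{proof}
Up to conjugacy, $SO(3)$ has finitely many subgroups of order at most $N(v)$. Each is the stabilizer of a unit vector $\sigma$ in some orthogonal representation \cite[Chapter III]{BtD85}. Let $V$ be the sum of these representations, and let $2\kappa>0$ be the least of the numbers $D(\sigma)$.

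Suppose that there are such metrics $g_k$ and points $y_k\in\hat M_k$ at which no section $s^{y_k}$ exists with $r=1/k$. The volume bound also holds on $\hat M_k$. Take a limit, and then a tangent cone at the limit of $y_k$. Along a subsequence we obtain $r_k\to0$ with $kr_k\to\infty$ such that $(\hat M_k,r_k^{-2}g_k,y_k)$ converges to $(\mathbb{R}^4/\Gamma,0)$. We work in these rescaled metrics.

On the punctured cone, $\Lambda^+$ is flat and its holonomy group has order at most $N(v)$. So one of the vectors $\sigma$ defines a parallel section of $V$ there. Choose smooth domains $B(y_k,3)\subset U_k\subset B(y_k,4)$. Transfer the parallel section to $U_k$ by the $C^{1,\alpha}$ convergence, and cut it off at distance $\delta_k$ from the vertex, where $\delta_k\to0$ slowly. The cut-off costs energy $O(\delta_k^2)$. We obtain sections $\sigma_k$ with $|\sigma_k|\leq1$ and $\int_{U_k}|\nabla\sigma_k|^2\to0$, such that $D(\sigma_k)=D(\sigma)$ outside a set of volume tending to zero.

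Let $s_k$ solve $\Delta s_k=0$ on $U_k$ with the boundary values of $\sigma_k$. Then $|s_k|\leq1$ and $\int|\nabla s_k|^2\to0$. The Poincar\'e inequality gives $\|s_k-\sigma_k\|_{L^2}\to0$.

We need a pointwise gradient bound. As in \cite{BBC03}, we keep the derivative of $F$ in divergence form. For $s=s_k$, formula \eqref{static} gives
\begin{align*}
\tfrac12\Delta|\nabla s|^2={}&|\nabla^2s|^2+R_{ij}\langle\nabla_is,\nabla_js\rangle+\langle F_{ji}\nabla_js,\nabla_is\rangle\\
&-\langle F_{ji}s,\nabla_j\nabla_is\rangle+\nabla_j\langle F_{ji}s,\nabla_is\rangle.
\end{align*}
Since $|F|\leq C$, the function $w=1+|\nabla s|^2$ satisfies $\Delta w\geq-Cw+\operatorname{div}Y$ with $|Y|\leq Cw$. The Sobolev constant is controlled by the Ricci and volume bounds \cite{Sal92}. Moser's iteration therefore gives $\sup_{B(y_k,2)}w\leq C\int_{B(y_k,3)}w\leq C$.

Hence the functions $D(s_k)$ are uniformly Lipschitz on $B(y_k,2)$. They converge to $D(\sigma)$ in $L^2$, so $D(s_k)(y_k)\to D(\sigma)\geq2\kappa$. Multiply $s_k$ by a cut-off function supported in $B(y_k,2)$. In the metric $g_k$, the resulting section has gradient at most $C/r_k$, which is less than $k$ for large $k$. This is a contradiction.
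\end{proof}

\section{Pointwise estimate of $Ric$}

From now on $n=4$ and $E=\Lambda^+$, unless stated otherwise. Proposition \ref{P1} controls $Ric$ only in an integral sense. By \eqref{key}, a pointwise bound will follow from a Hessian estimate for $s^y$ that does not depend on $W^-$.

\begin{LmaA}
For all $v>0$ and $V$ there are $\delta,C>0$ with the following property. Suppose that on $\hat M\times[0,1]$ we have $|F|\leq\delta$ and all unit balls have volume at least $v$. Let $s$ be a section of $V$ with bounded derivatives, $\Box s=0$ and $|\nabla s|\leq1$. Then $|\nabla^2s|\leq C$ at $t=1$.
\end{LmaA}

We prove it at the end of this section. We also use Perelman's non-collapsing theorem in its scalar curvature form \cite{Per02}, \cite[Section 13]{KL08}. It provides $v'>0$ such that $\Vol B_t(x,\rho)\geq v'\rho^4$ whenever $t\leq1$, $\rho\leq1$ and $|R(\cdot,t)|\leq\rho^{-2}$. Such a $v'$ exists for every closed flow, and it depends only on a lower bound for the initial entropy at bounded scales. Under the hypotheses of Theorem \ref{main} with $K=1$, the Sobolev inequality bounds this entropy, so $v'$ depends only on $v$.

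\begin{Prop}\label{P2}
Let $g_0$ be $(V,\kappa,r)$-framed with $r\leq1$, and let $c$ be the constant of Proposition \ref{P1}. Then $T>cr^2$, and
$$|F|\leq\frac{C(V,\kappa,v')}{r\sqrt t}\qquad\mbox{for }0<t\leq cr^2.$$
\end{Prop}

\begin{proof}
Fix $t_1<T$ with $0<t_1\leq cr^2$. Let $\sqrt t\,|F|$ attain its maximum over $t\leq t_1$ at $(y,t_0)$, and put $Q=|F|(y,t_0)$. We may assume that $Q>0$ and $t_0>0$. Then $|F|\leq2Q$ on $[t_0/2,t_0]$. Let $\delta$ be given by Lemma A for $v'$ and $V$, decreased if necessary, and put
$$\tau=\min\{t_0/2,\ \delta/(2Q)\}.$$
On $[t_0-\tau,t_0]$ we have $|F|\leq\delta/\tau$ and $|R|\leq1/\tau$. So Lemma A applies after rescaling this interval to unit length. Together with Proposition \ref{P1} and \eqref{key}, it gives
$$Q\leq C|\nabla^2s^y|(y,t_0)\leq\frac{C}{r\sqrt\tau}.$$
If $\tau=t_0/2$, then $\sqrt{t_0}\,Q\leq C/r$. Otherwise $Q\leq C\sqrt Q/r$, so $Q\leq C/r^2$, and again $\sqrt{t_0}\,Q\leq C/r$. This proves the estimate for $t<T$. If $T\leq cr^2$, the Ricci curvature would be bounded on $[0,T)$, contradicting \cite{Ses05}.
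\end{proof}

\begin{proof}[Proof of Theorem \ref{hol4}]
Rescale so that $r=1$, and apply Lemma \ref{Lhol} and Propositions \ref{P1} and \ref{P2}. The time $c$ and the bound \eqref{Rbound} do not depend on $v'$, so they are absolute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for the derivative estimate]
Rescale so that $K=1$. By Lemma \ref{Lcurv}, the metric is framed with data depending only on $v$. Proposition \ref{P2} gives $T>c$ and $|F|\leq Ct^{-1/2}$. The second bound in \eqref{Rbound} gives $|R|+|W^+|\leq C$.
\end{proof}

It remains to prove Lemma A. Under its hypotheses the metrics $g(t)$ are uniformly equivalent. We use three further known facts.

\begin{itemize}
\item[(C2)] If a sequence of time slices is rescaled by factors tending to infinity, a subsequence converges to a Ricci-flat orbifold $X$ with finitely many singular points. It has one end, asymptotic to some $\mathbb{R}^4/\Gamma$, and $|Rm|=O(d^{-6})$, where $d$ is the distance to a base point \cite{CN15,BKN89,Ban90}.
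\item[(C3)] If these slices have $t\geq1/2$, the rescaled flows converge smoothly to the static flow on compact subsets of $X_{\rm reg}\times(-\infty,0]$. Indeed, the rescaled Ricci curvatures tend to zero. So the almost Euclidean charts of (C1) persist on bounded time intervals, and pseudolocality \cite{Per02,CTY11} and Shi's estimates apply.
\item[(C4)] The density of $\nu_{x,t;t-\tau}$ is at most $C\tau^{-2}\exp(-d(x,\cdot)^2/C\tau)$, where $C=C(v)$ \cite[Section 5]{CTY11}.
\end{itemize}

The next lemma says that, seen from any point, curvature concentrates at boundedly many scales. The decay between those scales is a version of the neck estimates known for Einstein metrics \cite{Ban90}.

\begin{LmaB}
For every $v>0$ there are $\delta,N,C>0$ such that the following holds under the geometric hypotheses of Lemma A. For each $x$ there is a set $\Sigma\subset(0,1]$, containing $1$ and having at most $N$ elements, such that for $t\in[\frac12,1]$ and $\rho\leq1$,
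$$\int_{B_t(x,\rho)}|Rm|\leq C\rho^2\omega(\rho),\qquad \omega(\rho):=\sum_{\sigma\in\Sigma}\min\Big\{\frac\rho\sigma,\frac\sigma\rho\Big\}^{1/2}.$$
\end{LmaB}

\begin{proof}
Let $\Theta(\rho)\in(0,1]$ be the non-increasing Bishop--Gromov volume ratio at $(x,1)$. Given $J>1$ and $\eta>0$, call $\rho$ a neck scale if $\rho\leq1/J$ and $\Theta(\rho/J)-\Theta(J\rho)\leq\eta$. By monotonicity, the other scales in $(0,1]$ are covered by at most $N(J,\eta)$ intervals $[\sigma/2,2\sigma]$. Let $\Sigma$ consist of these $\sigma$ and of $1$. Then $\omega\geq1/2$ at the non-neck scales, and
\begin{equation}\label{om}
\omega(\rho)\geq\rho^{1/2},\qquad \omega(\lambda\rho)\leq\max\{\lambda,\lambda^{-1}\}^{1/2}\omega(\rho).
\end{equation}

Fix $t\in[\frac12,1]$ and put $\epsilon(\rho)=\rho^2\max_{\partial B_t(x,\rho)}|Rm|$. As $J\to\infty$ and $\eta,\delta\to0$, the time-$t$ metrics rescaled at neck scales subconverge to metric cones with vertex $x$. This follows from \cite{CC96}, because $g(t)$ and $g(1)$ are $e^{C\delta}$-equivalent. By (C1) and (C3), these cones are flat and the convergence is smooth away from the vertex.

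We claim that $H,J,\eta,\delta$ can be chosen, depending only on $v$, so that at every neck scale $\rho$ we have $\epsilon\leq1$ on $[\rho/H,H\rho]$ and
\begin{equation}\label{three}
\epsilon(\rho)\leq\rho+\frac12\sup_{1/H\leq\lambda\leq H}\min\{\lambda,\lambda^{-1}\}^{1/2}\epsilon(\lambda\rho).
\end{equation}
For any given $H$, the first property holds when $J$ is large and $\eta,\delta$ are small. So if the claim fails, we obtain a sequence violating \eqref{three}, with $H,J\to\infty$ and $\eta,\delta\to0$.

Rescale this sequence by $\rho^{-2}$ and consider $Rm/\epsilon(\rho)$. The rescaled Ricci tensor is $O(\rho^2)$. By its linear parabolic equation, so are its derivatives, locally away from the vertex. Since $\epsilon(\rho)>\rho$, these terms are $o(\epsilon(\rho))$. The identities
$$\Delta Rm=\nabla^2Ric+Rm*Rm,\qquad \operatorname{div}Rm=\nabla Ric,$$
written schematically, and elliptic estimates now give a non-zero limit $W$. Its lift to $\mathbb{R}^4\setminus\{0\}$ is harmonic and divergence free, and
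$$|W|\leq2|z|^{-2}\max\{|z|,|z|^{-1}\}^{1/2}.$$
Expansion in spherical harmonics shows that $W=|z|^{-2}W_0$ with $W_0$ constant. Then $\operatorname{div}W=0$ says that $W_0(z,\cdot,\cdot,\cdot)=0$ for all $z$. Hence $W=0$, a contradiction. This proves the claim.

Let $\mu$ be the supremum of $\epsilon/\omega$ over the neck scales. It is finite because the metric is smooth. In \eqref{three}, if $\lambda\rho$ is a neck scale, then $\epsilon(\lambda\rho)\leq\mu\,\omega(\lambda\rho)$. Otherwise $\epsilon(\lambda\rho)\leq1\leq2\omega(\lambda\rho)$. By \eqref{om}, we get $\mu\leq1+\frac12\max\{\mu,2\}$, so $\mu\leq2$.

Hence $\int|Rm|\leq C\rho^2\omega(\rho)$ on a dyadic annulus of radius $\rho$ all of whose radii are neck scales. On the other dyadic annuli, the same bound follows from the $L^2$ estimate in (C1), since $\omega\geq1/4$ there. Summing over the annuli and using \eqref{om} proves the lemma.
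\end{proof}

Decomposing into dyadic shells, and using volume comparison outside the unit ball, we deduce that for $t\in[\frac12,1]$, $\tau\leq1$ and any fixed $b>0$,
\begin{equation}\label{gauss}
\tau^{-2}\int e^{-d(x,\cdot)^2/b\tau}|Rm|\,dg(t)\leq C_b\,\frac{\omega(\sqrt\tau)}{\tau},\qquad \int_0^1\frac{\omega(\sqrt\tau)}{\tau}\,d\tau\leq C.
\end{equation}

\begin{proof}[Proof of Lemma A]
We show that $\sup\sqrt t\,|\nabla^2s|$ is uniformly bounded. If it is not, choose a sequence of counterexamples and points $(x_k,t_k)$ at which half of this supremum is exceeded. Rescale so that $t_k=1$, and multiply $s$ by a constant. This changes $v$ by at most a fixed factor, which we allow for in choosing $\delta$. Writing $a=\nabla s$ and $u=|\nabla^2s|$, and usually omitting the index $k$, we have
$$u(x_k,1)=1,\qquad u\leq3\ \mbox{ on }[\tfrac12,1],\qquad \sup|a|\to0.$$

\emph{Step 1: an integral inequality.} Two applications of Lemma \ref{comm}, and \eqref{ham}, give
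\begin{gather*}
\Box a=F*a,\qquad \Box u\leq C|Rm|u+C|\nabla F||a|,\\
\Box|F|^2\leq-2|\nabla F|^2+C|Rm||F|^2.
\end{gather*}
For every base point $(z,t)$ with $t\geq3/4$, formula \eqref{boch} and the last inequality, together with (C4) and \eqref{gauss}, give
$$\int_{1/2}^t\!\int u^2\,d\nu_{z,t;t'}dt'=o(1),\qquad \int_{1/2}^t\!\int|\nabla F|^2\,d\nu_{z,t;t'}dt'\leq C.$$
Apply \eqref{duh} to $u$, averaging the initial time over $[\frac12,\frac58]$. Only the term containing $|Rm|u$ can fail to tend to zero. For fixed $\epsilon>0$, its part with $t-t'\geq\epsilon$ also tends to zero, by the Cauchy--Schwarz inequality, (C1) and (C4). Hence there are $\epsilon_k\to0$ such that, uniformly for $t\geq3/4$,
\begin{equation}\label{uineq}
u(z,t)\leq o(1)+C\int_0^{\epsilon_k}\!\!\int|Rm|\,u\,d\nu_{z,t;t-\tau}\,d\tau.
\end{equation}

\emph{Step 2: the relevant scales.} Apply Lemma B at $x_k$. Pass to a subsequence and identify scales whose ratios stay bounded. We obtain sequences $\sigma^1\gg\dots\gg\sigma^p$, all tending to zero, with $p\geq0$ and
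$$\omega(\rho)\leq C\rho^{1/2}+C\sum_{j=1}^p\min\{\rho/\sigma^j,\sigma^j/\rho\}^{1/2}.$$
Call $\sigma^j$ quiet if for every $H>0$,
$$(\sigma^j)^{-4}\int_{1-(H\sigma^j)^2}^1\int_{B(x_k,H\sigma^j)}|Rm|\,u\longrightarrow0.$$

Consider \eqref{uineq} at $(x_k,1)$. By \eqref{gauss}, the values of $\sqrt\tau$ outside the windows $[\sigma^j/H,H\sigma^j]$ contribute at most $CH^{-1/2}+o(1)$. Within the window of a quiet scale, the ball $B(x_k,H^2\sigma^j)$ contributes $o(1)$. By Gaussian decay and \eqref{gauss}, its complement contributes at most $CH^{-1/2}$. So if all the scales are quiet, then $u(x_k,1)\to0$, which is the desired contradiction.

We prove by induction on $i$ that $\sigma^i$ is quiet, passing to further subsequences as needed.

\emph{Step 3: decay on a bubble.} Assume that $\sigma^1,\dots,\sigma^{i-1}$ are quiet, and put $\sigma=\sigma^i$. Rescale the flows by $\sigma^{-2}$ at $(x_k,1)$, and let $X$ be a limit as in (C2) and (C3). By the $L^2$ bound in (C1), small neighbourhoods of the singular points contribute arbitrarily little to $\int|Rm|$. Therefore $\sigma$ is quiet if $X$ is flat, or if $u\to0$ locally uniformly on $X_{\rm reg}\times(-\infty,0]$. Suppose that $X$ is not flat.

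Apply \eqref{uineq} at base points converging to $(z,t)\in X_{\rm reg}\times(-\infty,0]$. For large $H$ and $\tau\geq(H\sigma)^2$, their heat kernels are dominated by a Gaussian centred at $x_k$. By the argument of Step 2 and the induction hypothesis, these values of $\tau$ contribute at most $CH^{-1/2}+o(1)$. For $\tau\leq(H\sigma)^2$ we use $u\leq3$ and (C4), and pass to the limit. Letting $H\to\infty$, we obtain
\begin{equation}\label{udecay}
\limsup_{k\to\infty}u\leq C\int_X\frac{|Rm_X|(w)}{d(z,w)^2}\,dw\leq\frac{C}{d(z)^2}
\end{equation}
when $d(z)$ is large. The last step uses $|Rm_X|=O(d^{-6})$. The constant may depend on $X$, but not on $t$.

\emph{Step 4: vanishing on the bubble.} The bundle $\Lambda^+$ of $X$ is flat, because the rescaled $F$ tends to zero. Its holonomy on the end is a homomorphism $\Gamma\to SO(3)$. If this were injective, the orbifold cover of $X$ that trivializes $\Lambda^+$ would have an end with asymptotic volume ratio $1$. Rigidity in the Bishop--Gromov inequality would then make $X$ flat. So the kernel contains some $\gamma\neq1$. Since $\Gamma$ acts freely on $S^3$, the matrix $\gamma-I$ is invertible.

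Through each distant point $z$ there is thus a loop of length at most $Cd(z)$, at distance comparable to $d(z)$, whose holonomy is trivial on $V$ and close to a conjugate of $\gamma$ on the cotangent space. Let $\hat a$ be $a$ in the rescaled flow, normalized so that $|\hat a|=|a|/\sigma$ and $|\nabla\hat a|=u$. Integrating $\nabla\hat a$ around this loop and using \eqref{udecay}, we find $\limsup|\hat a|\leq C/d(z)$. Since $|\nabla\hat a|\leq3$, we have
$$\limsup_{k\to\infty}|\hat a|\leq\frac{C}{1+d}$$
on all of $X$, with $C$ independent of time. Moreover, the functions $|\hat a|$ grow at most linearly in space, uniformly in $k$ on compact time intervals.

Now $\Box|\hat a|\leq o(1)|\hat a|$. For each fixed $S>0$, the maximum principle and (C4) give
$$\limsup_{k\to\infty}|\hat a|(z,t)\leq\frac{C}{S^2}\int_X\frac{e^{-d(z,w)^2/CS}}{1+d(w)}\,dw.$$
The right side tends to zero as $S\to\infty$. So $\hat a\to0$ locally uniformly. Interior estimates for $\Box\hat a=F*\hat a$ then give $u\to0$ locally uniformly on the regular part. Hence $\sigma$ is quiet, which completes the induction and the proof.
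\end{proof}

\section{Applications}

\subsection{Finite-time singularities}
An extension criterion gives information along some sequence of times approaching $T$. An estimate of the existence time gives information at every time.

\begin{Cor}
Let a Ricci flow on a closed oriented four-manifold have $T<\infty$. For either choice of sign,
$$\hol_{g(t)}(\Lambda^\pm)\leq C\sqrt{T-t}\qquad\mbox{for all }t<T,$$
where $C$ is absolute. Moreover,
$$\liminf_{t\to T}\ (T-t)\max_M\big(|Ric|+|W^\pm|\big)>0.$$
\end{Cor}

\begin{proof}
Restart the flow at time $t$. The first assertion is then Theorem \ref{hol4}. For the second, rescale so that $T=1$ and put $K=1+4\max(|Ric|+|W^\pm|)$ at time $t$. Perelman's theorem supplies the volume hypothesis of Theorem \ref{main}, with $v$ independent of $t$. Hence $T-t>c/K$.
\end{proof}

\subsection{Metrics near hyperk\"ahler metrics}
Hyperk\"ahler metrics on the K3 surface can bubble and collapse in many ways. The next estimate is uniform over all of them.

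\begin{Cor}
There is an absolute constant $c>0$ with the following property. If $h$ is a hyperk\"ahler metric on a closed four-manifold, $\frac12h\leq g_0\leq2h$ and $|\nabla^hg_0|_h\leq r^{-1}$, then the Ricci flow of $g_0$ exists on $[0,cr^2]$.
\end{Cor}

\begin{proof}
The positive square root of $g_0^{-1}h$ is an isometry from $(TM,h)$ to $(TM,g_0)$. It carries a parallel frame of $\Lambda^+_h$ to an orthonormal frame of $\Lambda^+_{g_0}$ whose covariant derivative is at most $C/r$. Hence $\hol(\Lambda^+_{g_0})\geq r/C$, and Theorem \ref{hol4} applies.
\end{proof}

\subsection{Almost flat manifolds}
Theorem \ref{holn} gives a form of the almost flat manifold theorem in which curvature does not appear. For manifolds with a global, almost parallel frame, a result of this type is due to Ghanaat \cite{Gha89}.

\begin{Cor}
There is $H=H(n)$ such that every closed $n$-manifold with $\hol(TM)>H\operatorname{diam}M$ is diffeomorphic to an infranilmanifold.
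\end{Cor}

\begin{proof}
Put $r=H\operatorname{diam}M$. By Theorem \ref{holn}, $\int_0^{cr^2}\max|Ric|\,dt\leq C$. So $g(cr^2)$ has diameter at most $Cr/H$ and curvature at most $Cr^{-2}$. For large $H$, the theorem of Gromov and Ruh \cite{Gro78,Ruh82} applies.
\end{proof}

\section{Estimates of $\nabla R$ and $\nabla W^+$}

We do not differentiate the equation for $\Rr$, since that would introduce $\nabla Ric$. Instead we use the smoothing property of the linear equation.

\begin{Lma}\label{smooth}
On a closed Ricci flow of any dimension, let $\Box s=f$ on $[t-\tau,t]$, where $s$ is a section of an associated bundle whose curvature satisfies $|\Omega|\leq L/\tau$. Then at time $t$,
$$|\nabla s|\leq C(n,L)\big(\tau^{-1/2}\max|s(\cdot,t-\tau)|+\tau^{1/2}\max|f|\big).$$
\end{Lma}

\begin{proof}
Suppose first that $f=0$, and let $\zeta$ be the time elapsed since some $t'\in[t-\tau,t)$. By Lemma \ref{comm},
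$$\Box\big(\zeta e^{-CL\zeta/\tau}|\nabla s|^2+|s|^2\big)\leq0.$$
Hence $|\nabla s|(\cdot,t)\leq C(t-t')^{-1/2}\max|s(\cdot,t')|$. The general case follows from Duhamel's formula, since $(t-t')^{-1/2}$ is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
Apply Lemma \ref{smooth} with $\tau=t$. For the first assertion, use $\Box R=2|Ric|^2$ on the trivial line bundle. For the second, use $\Box\Rr=F*F$ on $\operatorname{Sym}^2\Lambda^+$, whose curvature is at most $C|F|\leq CK$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $K=1$. On $[t/2,t]$ we have already shown that $|\Rr|\leq C$ and $|F|^2\leq C/t$. Lemma \ref{smooth} with $\tau=t/2$ gives $|\nabla\Rr|\leq Ct^{-1/2}$.
\end{proof}

\section{Further discussions on the hypotheses}

The Ricci bound in Theorem \ref{main} cannot be replaced by a bound on the scalar curvature. Consider the K\"ahler metrics of constant scalar curvature obtained in \cite{AP06} by blowing up a flat torus at a point with small weight. They are uniformly non-collapsed. Their scalar curvatures are bounded, and so is $W^+$, because $|W^+|$ is a fixed multiple of $|R|$ on a K\"ahler surface. The area of the exceptional curve is arbitrarily small and decreases at a fixed rate along the flow. Hence $T$ is arbitrarily small.

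Since $\operatorname{div}W^+$ is a multiple of the self-dual part of the Cotton tensor, Theorems \ref{main} and \ref{grad} control this part of $\nabla Ric$ together with $\nabla R$. We make no claim about the rest of $\nabla Ric$.

Two natural strengthenings are not proved here. First, our bound for $Ric$ deteriorates like $t^{-1/2}$, and we have not shown that $|Ric|\leq CK$ up to the initial time. Second, we do not know whether the volume hypothesis in Theorem \ref{main} can be removed. Theorem \ref{hol4} shows that collapsing by itself is no obstruction. For the existence time, the volume hypothesis is used only in Lemma \ref{Lcurv}, to pass from the curvature of $\Lambda^+$ to suitable sections. Removing it would give the estimate $T\geq c/\max(|Ric|+|W^+|)$ for every closed oriented four-manifold.

\end{document}
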